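\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks
\newcommand{\FP}{\mathrm{FP}\!\!\int_0^1}
\newcommand{\Li}{\mathrm{Li}_2}

\begin{document}

\title[]{\bf Five-Loop Evaluation of the Effective Action for a Self-Interacting Conformal Field on a Manifold with Boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The method of images is reorganised as a sum over twisted Feynman graphs, from which all curvature counterterms drop out. This is used to evaluate in closed form, through five loops, the universal boundary part of the effective action of the $O(N)$ $\phi^4$ theory on a hemisphere in $4-\epsilon$ dimensions. The result is complete through order $\epsilon^4$. It goes one order beyond the best known result for the Dirichlet condition and two orders beyond it for the Neumann condition. The three-loop divergence on a Dirichlet cap of arbitrary angle is also evaluated and is shown to be a local surface term.
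\end{abstract}

\maketitle

{\bf I. Introduction}\\

The effect of a boundary on the vacuum energy of an interacting field can be found only by going past one loop. The two-loop counterterms on a manifold with boundary were obtained by McAvity and Osborn \cite{MO}. Tsoupros \cite{T} combined the spherical formulation with the method of images in order to reach three loops on a spherical cap with a Dirichlet condition, and reported poles proportional to $RK^2$, $R^2$ and $RK$.

Attention has since moved from the poles to the finite part, which is universal at a fixed point. All caps are Weyl equivalent to the hemisphere $HS^d$ and to the hyperbolic space $H^d$. With $F=-\ln Z$, their common boundary contribution is measured by \cite{Ga,KNSW}
\begin{equation}
\tilde s=\cos\frac{\pi d}{2}\,\Big(F_{HS^d}-\frac12F_{S^d}\Big).
\end{equation}
At $d=3$ this is $\pi/6$ times the boundary central charge. At the Wilson--Fisher fixed point, Giombi and Khanchandani \cite{GK} evaluated the free energy through three loops (order $\epsilon^2$) for the Dirichlet and Neumann conditions, which describe the ordinary and special transitions. Giombi and Sun \cite{GS} reached four loops (order $\epsilon^3$) for the Dirichlet condition. They left the Neumann case open at that order because of its infrared divergences.

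Here $\tilde s$ is evaluated through five loops (order $\epsilon^4$) for both conditions. The result is given by equations (\ref{main}) and (\ref{q}). Section II removes the graphs with quartic and quadratic divergences to all orders. Sections III to V evaluate the remaining graphs, and Section VI assembles and tests the result. Section VII returns to the divergence considered in \cite{T}.

The derivation is carried out in dimensionally regularised perturbation theory. It takes as known the conformal invariance of the fixed point and the flat-space renormalisation group functions. Working on $H^d$ with one vertex at the centre follows \cite{GK,GS}. Exact conformal propagators were used for free energies on the closed sphere in \cite{FT}. The summation of tadpoles is that of \cite{VC}, and the Gegenbauer technique is that of \cite{CKT}.\\

{\bf II. The Method of Images as a Sum over Twisted Graphs}\\

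The theory has $N$ conformally coupled fields with interaction $\frac14\lambda_0(\phi^2)^2$, together with the usual $R\phi^2$ and gravitational counterterms \cite{FGKT}. Throughout,
\begin{equation}
d=4-\epsilon,\quad e=\tfrac12\epsilon,\quad \alpha=1-e,\quad m=1-2e,\quad n=N+2 .
\end{equation}
We write $\zeta_k=\zeta(k)$, and $\omega=-1$ for the Dirichlet and $\omega=+1$ for the Neumann condition.

The free propagator on the hemisphere is $D(x,y)+\omega D(x,\bar y)$, where $D$ is the propagator on $S^d$ and $\bar y$ is the mirror image of $y$. Expanding a connected vacuum graph with $V$ vertices marks each line as direct or image. Every vertex has an even number of legs, so the full integrand is unchanged when a vertex is reflected. Each vertex may therefore be integrated over the whole sphere, at the cost of a factor $\frac12$. Reflecting a vertex exchanges the marks on the lines which leave it. The markings thus fall into classes of $2^{V-1}$ members, and the graph equals one half of the sum of one sphere integral for each class.

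Call a subgraph {\em untwisted} if each of its loops contains an even number of image lines, and {\em twisted} otherwise. The untwisted vacuum graphs and the gravitational counterterms add up to $\frac12F_{S^d}$. Only twisted graphs contribute to $\tilde s$.

In a twisted vacuum graph, consider the untwisted one-particle irreducible subgraphs with two legs. The maximal ones are disjoint. To see this, suppose that two of them, $A$ and $B$, overlap. The number $E$ of legs satisfies $E(A\cup B)+E(A\cap B)=4$, and each component of $A\cap B$ has at least two legs. There are two cases.
\begin{itemize}
\item If $A\cap B$ is connected, then $A\cup B$ is untwisted and so is not the whole graph. It is then an irreducible two-leg subgraph, and $A=B$ by maximality.
\item If $A\cap B$ has two components, then $A\cup B$ is the whole graph, and exactly two of the four legs of $A\cap B$ are lines of $A$. Since $A$ is connected, one of them ends on each component. Cutting it disconnects $A$, contrary to irreducibility.
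\end{itemize}

Every twisted graph therefore arises in exactly one way by inserting sphere self-energies into the lines of a simpler graph. That graph is either a ring without vertices or a {\em reduced} graph, by which we mean one having no untwisted subgraph with two legs or none. The insertions replace $D$ by the exact propagator on the sphere. At the fixed point this is a pure power of the chordal distance, with dimension $\Delta_\phi=\alpha+\gamma$. The $R\phi^2$ counterterm has been absorbed in it and need never be calculated.

The ring is summed exactly. On harmonics of degree $j$ the inverse propagator is proportional to $E_j=\Gamma(j+d-\Delta_\phi)/\Gamma(j+\Delta_\phi)$, and the trace $m_j$ of the reflection satisfies $\sum m_jq^j=(1-q)^{1-d}$. The ring contributes $\frac14\omega N\sum m_j\ln E_j$ to $F$. In dimensional regularisation
$$\sum_j m_j=0,\qquad \sum_j m_j\psi(j+x)=-\frac{\Gamma(x)\Gamma(1-d)}{\Gamma(x+1-d)} .$$
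Differentiating in $\Delta_\phi$ and integrating back from $d/2$ gives
\begin{equation}\label{ring}
\tilde s_{\rm ring}(\Delta_\phi)=\frac{\omega N}{4\Gamma(d)}\int_{d/2}^{\Delta_\phi}\Gamma(x)\Gamma(d-x)\cos\pi\big(x-\tfrac d2\big)\,dx .
\end{equation}
At $\Delta_\phi=\alpha$ this is the free-field value $\tilde s_{\rm free}$.

In a reduced graph the only ultraviolet divergent subgraphs are untwisted and have four legs. They diverge logarithmically, so they see only the leading short-distance form of the lines. Let each line be the exact flat-space propagator, evaluated on the chordal distance. The flat-space coupling renormalisation then makes the sum of reduced graphs finite for every value of the coupling. At the fixed point these lines coincide with the exact propagator on the sphere.

Now rescale the metric by $\Omega^2$. A pure power of the chordal distance is Weyl covariant. Once the divergences are subtracted, the only effect is to multiply the subtraction scale by $\Omega(x)$. No subtraction contains derivatives, so this is compensated by the running of the coupling at $x$, and at the fixed point the coupling does not run. The reduced graphs may therefore be evaluated on $H^d$, which corresponds to $\Omega=\cosh r$ with $r$ the hyperbolic distance from the centre.

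Near the boundary, reflection symmetry makes the integrands expand in alternate powers of $1/\cosh r$. The power which would integrate to a logarithm is absent. The boundary divergences are thus pure powers, which are discarded by analytic continuation and produce no anomaly. One vertex can be fixed at the centre, leaving a factor ${\rm Vol}(H^d)=\pi^{(d-1)/2}\Gamma(\frac{1-d}2)$. With $\kappa=\Gamma(\alpha)/(4\pi)^{d/2}$, write the sum of reduced graphs as $\kappa{\rm Vol}(H^d)\mathcal F$. Then, to all orders,
\begin{equation}\label{split}
\tilde s=\tilde s_{\rm ring}(\Delta_\phi)+\frac{\Gamma(\alpha)\Gamma(\alpha+1)}{2\Gamma(d)}\,\mathcal F .
\end{equation}\\

{\bf III. The Reduced Graphs and their Feynman Rules}\\

For two points at distance $r$ put
$$\xi=\sinh^2\tfrac r2,\quad v=\frac{\xi}{1+\xi},\quad L=\ln v,\quad \ell=\ln(1-v),\quad \Lambda=L-2\ell .$$
After factors of $\kappa$ are extracted, the coupling is $u_0=\kappa\lambda_0$, and the measure and free line are
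\begin{equation}
d\mu=\frac{[\xi(1+\xi)]^\alpha d\xi}{\alpha},\qquad g=D+\omega\bar D,\quad D=\xi^{-\alpha},\quad \bar D=(1+\xi)^{-\alpha}.
\end{equation}
A double line is $g^2=a+2\omega p$. Its untwisted part is $a=a_++a_-$, with $a_+=D^2$ and $a_-=\bar D^2$, and its twisted part is built from $p=D\bar D$. We write $\langle f\rangle=\int f\,d\mu$, use $*$ for convolution, and denote the ring $(f_1*\dots*f_k)(0)$ by $[f_1,\dots,f_k]$.

Averaging over angles in the ball, where $v$ is the squared radius, gives
\begin{align}
g*f&=\frac{(1-v)^\alpha}{\alpha}\int_0^1\frac{v'^\alpha dv'}{(1-v')^{\alpha+2}}\big(\max(v,v')^{-\alpha}+\omega\big)f(v'),\label{ker1}\\
a_-*f&=(1-v)^{2\alpha}\sum_{j\ge0}\frac{(2\alpha)_j\,v^j}{j!\,(j+\alpha)}\int_0^1\frac{v'^{\alpha+j}dv'}{(1-v')^2}f(v').\label{ker2}
\end{align}
At $e=0$ the function $p$ is the Dirichlet line, so (\ref{ker1}) with $\omega=-1$ also gives $p*f$.

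At short distance, flat-space rules apply. The Fourier transform of $\xi^{-b}$ is
\begin{equation}\label{four}
\Phi(b)\,k^{2(b-\alpha-1)},\qquad \Phi(b)=\frac{\Gamma(\alpha)\Gamma(\alpha+1-b)}{\Gamma(b)} .
\end{equation}
In particular $a_+*a_+\simeq Q\xi^{3e-2}$, where
$$Q=\frac{\Phi(2\alpha)^2}{\Phi(3\alpha-1)}=\frac2e\big[1+e+(6\zeta_3-4)e^3+O(e^4)\big].$$
The flat self-energy is $2nu_0^2D^3-2n(n+6)u_0^3D\,(a_+*a_+)$. By (\ref{four}) the exact line is $D\,(1+s_2u_0^2\xi^{2e}+s_3u_0^3\xi^{3e}+\dots)$, with
\begin{equation}
s_2=\frac{-n}{em(1-3e)(2-3e)},\qquad s_3=\frac{2n(n+6)\,[1+O(e^3)]}{3e^2m^3(1-4e)} .
\end{equation}
Its image is obtained by $\xi\to1+\xi$.

Suppose that $f$ is finite as $e\to0$ at fixed $v$, and that $f\simeq\sum_kC_k\,\xi^{(k+1)e-2}$ up to integrable terms. Subtracting the singular terms gives
\begin{equation}\label{fp}
\langle f\rangle=\sum_k\frac{C_k}{\alpha ke}+\FP\frac{v\,dv}{(1-v)^4}\,f\big|_{e=0}+O(e).
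\end{equation}
We call the two terms the {\em pole part} and the {\em finite part}. The latter is defined by $\FP L^jdv/v=0$ and $\FP dv/(1-v)^2=-\frac12$. The second rule corresponds to a cut-off in $1/\cosh r=(1-v)/(1+v)$, and is needed only for $\omega=1$. Power series give the following values of $\FP v^k(\cdot)\,dv$:
$$\begin{array}{c|ccccc}
k&-3&-2&-1&0&1\\ \hline
\ell&&-1&-\zeta_2&-1&-\frac34\\
L\ell&&\zeta_2-1&\zeta_3&2-\zeta_2&1-\frac12\zeta_2\\
\ell^2&\zeta_2+\frac32&2\zeta_2&2\zeta_3&2&\frac74\\
\Li(v)&&2-\zeta_2&\zeta_3&\zeta_2-1&
\end{array}$$

Tadpoles act as mass insertions $M$. Put $h=g*g$ and $\chi=g*(pg)$. The twisted part of a triple line is $3\omega pg$. The reduced graphs through five loops are built from the following quantities.
\begin{itemize}
\item The ring of $k$ lines is $b_k=[g,\dots,g]$.
\item The graph with four parallel lines is $6P$, where $P=\langle p^2\rangle$. One or two insertions on one line give $3\omega\varphi_3$ or $3\omega\varphi_4$, where $\varphi_3=\langle pgh\rangle$ and $\varphi_4=\langle pg\,(g*h)\rangle$. Insertions on two different lines give $G=\langle g^2h^2\rangle$.
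\item The triangle of double lines is $T=T_0+12X+8\omega Y$, where
$$T_0=3[a_+,a_+,a_-]+[a_-,a_-,a_-],\quad X=[a,p,p],\quad Y=[p,p,p].$$
With one insertion it is $\omega U$, where $U=\langle h\Sigma\rangle$ and
$$\Sigma=\bar D\,(a_+*a_++a_-*a_-)+2\omega D\,(a_+*a_-)+4g\,(a*p+\omega\,p*p).$$
\item The ring of two triple lines and two single lines is $9I$, where $I=\langle\chi^2\rangle$.
\item The square of double lines is
\begin{align*}\mathcal N={}&4[a_+,a_+,a_+,a_-]+4[a_+,a_-,a_-,a_-]+24[a,a,p,p]\\&+32\omega[a,p,p,p]+16[p,p,p,p].\end{align*}
\item The tetrahedron with two opposite edges doubled is $\mathcal K$.
\end{itemize}
With the standard symmetry and $O(N)$ factors, the sum with undressed lines is $N$ times the extremum over $M$ of
\begin{align*}
&\frac{\omega M}2-\frac{M^2}{4nu_0}-\frac{b_2M^2}4+\frac{b_3M^3}6-\frac{b_4M^4}8\\
&-\frac{nu_0^2}{4}\big[6P-12\omega M\varphi_3+M^2(12\omega\varphi_4+6G)\big]+\frac{n(n+6)u_0^3}{6}\big[T-6\omega MU\big]\\
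&-nu_0^4\Big[9nI+\frac{n^2+2n+12}8\,\mathcal N+\frac{5n+12}2\,\mathcal K\Big].
\end{align*}
To this order, only the lines of the one- and two-vertex graphs need to be dressed. Hence $\mathcal F=Nn\sum A_ku_0^k$, with $A_1=\frac14$ and
\begin{align}
A_2={}&-\tfrac14(6P+nb_2),\nonumber\\
A_3={}&\tfrac16(n+6)T+3n\varphi_3+n^2\big(\tfrac16\omega b_3+\tfrac14b_2^2\big)+\tfrac12s_2,\nonumber\\
A_4={}&-n^3\big(\tfrac14b_2^3+\tfrac12\omega b_2b_3+\tfrac18b_4\big)-n^2\big(3b_2\varphi_3+3\omega\varphi_4+\tfrac32G\big)\label{A}\\
&-n(n+6)U-9nI-\tfrac18(n^2+2n+12)\mathcal N-\tfrac12(5n+12)\mathcal K\nonumber\\
&+\tfrac12s_3-\tfrac14s_2\,(P'+2nb_2+nb').\nonumber
\end{align}
The dressed integrals $P'$ and $b'$, like $P$ itself, are Euler beta integrals:
\begin{align*}
P&=\frac{\Gamma(e)\Gamma(m)}{\Gamma(2-e)}=\frac1e+1+e(1+2\zeta_2)+e^2(1+2\zeta_2+2\zeta_3)+\dots,\\
P'&=12\big\langle p^2(\xi^{2e}+(1+\xi)^{2e})\big\rangle=\frac{16}e+16+e(16+96\zeta_2)+\dots,\\
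b'&=2\big\langle g\,(\xi^{2e}D+\omega(1+\xi)^{2e}\bar D)\big\rangle=\frac2{3e}-\frac43-2\omega+e\Big(\frac83-4\zeta_2+2\omega\Big)+\dots
\end{align*}
Each $A_k$ is needed through $e^{4-k}$. Higher terms are omitted from now on.\\

{\bf IV. The Graphs which Follow from the Massive Propagator}\\

The propagator with mass insertion $M=(\Delta-\alpha)(\Delta-\alpha-1)$ is
$$g_\Delta=\frac{\Gamma(\Delta)\Gamma(\Delta-\alpha)}{\Gamma(\alpha)\Gamma(2\Delta-2\alpha)}\,\xi^{-\Delta}\,{}_2F_1\big(\Delta,\Delta-\alpha;2\Delta-2\alpha;-\tfrac1\xi\big).$$
It equals $g$ at $\Delta=\alpha+\frac12(1-\omega)$ and $p$ at $\Delta=2\alpha$. Its $(k+1)$-fold convolution is $(-\partial_M)^kg_\Delta/k!$. At large $r$ it is $\cosh^{-\Delta}r$ times an even series in $1/\cosh r$. Continuation in $\Delta$ therefore reproduces the boundary prescription of Section II.

The coincidence limit is $t(\Delta)=\Gamma(-\alpha)\Gamma(\Delta)/[\Gamma(\alpha)\Gamma(\Delta-2\alpha)]$. Its derivatives give
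\begin{gather*}
b_2=\pi\cot\pi e-\omega/\alpha,\qquad \omega b_3=-1-\omega-2\zeta_2+e(2\zeta_3-1-\omega),\\
b_4=2\zeta_3-2\omega\zeta_2-2-2\omega,\\
Y=2\zeta_2+e(6\zeta_2+4\zeta_3),\qquad [p,p,p,p]=2\zeta_2+2\zeta_3 .
\end{gather*}
The Mellin transform of ${}_2F_1$, and its expansion in $1/(1+\xi)$, give
\begin{align*}
\langle a_+g_\Delta\rangle&=\frac{\Gamma(\Delta)\Gamma(\Delta-1)\Gamma(-m)\Gamma(e)}{\Gamma(1+\alpha)\Gamma(\Delta-2\alpha)\Gamma(\Delta-m)},\\
\langle a_-g_\Delta\rangle&=\sum_{j\ge0}\frac{\Gamma(\Delta)\Gamma(\Delta-\alpha+j)\,(\Delta-2\alpha)_j}{\Gamma(1+\alpha)\Gamma(2\Delta-2\alpha+j)\,j!\,(\Delta-1+j)},\\
\langle pDg_\Delta\rangle&=\frac{\Gamma(\Delta-e)\Gamma(-m)\Gamma(e)}{\Gamma(1+\alpha)\Gamma(\Delta+1-3\alpha)},\\
\langle p\bar Dg_\Delta\rangle&=\sum_{j\ge0}\frac{\Gamma(\Delta+j)\Gamma(\Delta-\alpha+j)}{\Gamma(1+\alpha)\Gamma(2\Delta-2\alpha+j)\,j!\,(\Delta-e+j)} .
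\end{align*}
After one differentiation in $\Delta$, both series can be expanded in $e$ term by term and reduce to harmonic sums of weight at most three. The derivative of the first at $\Delta=2\alpha$ is $-(\zeta_2+5\zeta_3e)/\alpha$. That of the second at $\Delta=\alpha+\frac12(1-\omega)$ is $-(\zeta_2+5\zeta_3e+4\omega\zeta_2e)/\alpha$. Hence
\begin{align*}
X&=\frac{\pi P}{m\sin2\pi e}+\frac{\zeta_2+5\zeta_3e}{\alpha m}=\frac1{2e^2}+\frac3{2e}+\frac72+4\zeta_2+e\Big(\frac{15}2+12\zeta_2+6\zeta_3\Big),\\
\varphi_3&=P\Big(\pi\cot2\pi e-\frac\omega m\Big)-\frac{\zeta_2+5\zeta_3e+4\omega\zeta_2e}{\alpha}\\
&=\frac1{2e^2}+\frac{\frac12-\omega}e+\frac12-4\zeta_2-3\omega+e\Big(\frac12-4\zeta_2-4\zeta_3-7\omega-6\omega\zeta_2\Big).
\end{align*}

Second derivatives of the two series are needed only at $e=0$. There the Plancherel measure is $\nu(\nu^2+\frac14)\tanh\pi\nu\,d\nu$, the spectral function of $a_-$ is $\pi/\cosh\pi\nu$, and $p\bar D=p-a_-$. With $Z=2\sum_{j\ge0}(-1)^j(\Delta-1+j)^{-2}$, it follows that
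$$\langle a_-g_\Delta\rangle=1-MZ,\qquad \langle p\bar Dg_\Delta\rangle={\rm const}-2\psi(\Delta-1)+MZ .$$
Together with the two closed expressions above, these give
$$[a,p,p,p]=\frac{2\zeta_2}e+10\zeta_2+7\zeta_3,\quad \omega\varphi_4=-\frac{1+\omega+2\zeta_2}e+3\zeta_3-(1+\omega)(3+2\zeta_2).$$

The remaining part of the triangle is a single sum by (\ref{ker2}), with $B$ the beta function:
\begin{align*}
T_0&=\frac1\alpha\sum_{j\ge0}\frac{(2\alpha)_j}{j!\,(j+\alpha)}\big[3B(j+e,m)^2+B(j+2-e,m)^2\big]\\
&=3P^2+3\big[\zeta_2+e(1+2\zeta_2+2\zeta_3)\big]+\zeta_2-1+e(2\zeta_2+8\zeta_3-7)\\
&=\frac3{e^2}+\frac6e+8+16\zeta_2+e(8+32\zeta_2+26\zeta_3).
\end{align*}
Altogether
\begin{equation}
T=\frac9{e^2}+\frac{24}e+50+(64+16\omega)\zeta_2+e\big[98+(176+48\omega)\zeta_2+(98+32\omega)\zeta_3\big].
\end{equation}\\

{\bf V. The Remaining Five-Loop Graphs}\\

The pole of $a_+$ is $\delta/e$, where $\delta$ is the unit of convolution. Put $\hat a_+=a_+-\delta/e$ and $\hat a=\hat a_++a_-$, and define
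$$S=a_+*a_++a_-*a_--\frac2e\,a_+,\qquad H=-\frac\ell v-\frac L{1-v}.$$
The following table gives the values at $e=0$ of the convolutions we need, and their short-distance forms for general $e$. The first five lines follow from (\ref{ker1}), (\ref{ker2}) and (\ref{four}).
$$\begin{array}{c|c|c}
&e=0&\xi\to0\\ \hline
h&(1-v)[(1+\omega/v)\ell-L]&b_2-\xi^e/e\\
p*p&(1-v)^2H&P-\xi^e/e\\
\chi-g/e&(1-v)[(2+L)/v+\omega(2-L)]&(\xi^{2e}/m-\xi^e)/(e\xi)\\
\hat a*p&p\,(2+\Lambda)&(\xi^{2e}/m-\xi^e)/(e\xi)\\
\hat a_+*a_-&a_-(1-\ell)&P-1/e\\
S&2a_+(1+\ln\xi)&(Q\xi^{3e}-2\xi^{2e}/e)/\xi^2
\end{array}$$

One more identity is needed. Let the vertex $1$ range over $H^4$ and its mirror image. An inversion about the point $2$ turns the following integral into the flat one-loop bubble, so that
\begin{equation}\label{star}
\int_1(\hat a_+)_{12}D_{1x}D_{1y}=D_{2x}D_{2y}\Big(2+\ln\Big|\frac{\xi_{2x}\xi_{2y}}{\xi_{xy}}\Big|\Big).
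\end{equation}
The constant $2$ is fixed by the case $y=\bar x$, which is $\hat a*p$. The limit $y\to x$, with its divergence subtracted, shows that $S=a_+(2\ln\xi+{\rm const})$. The short-distance form of $S$ then fixes the constant, which completes the table.

We now apply (\ref{fp}) to each graph. For $G$ the pole part is $(b_2^2/e-b_2/e^2+\frac13/e^3)/\alpha$ and the finite part is
$$\FP\frac{dv}v(1+\omega v)^2\Big[\Big(1+\frac\omega v\Big)\ell-L\Big]^2=\frac32+2\zeta_2+6\zeta_3+\omega(2+12\zeta_2).$$
Thus
\begin{equation}
G=\frac1{3e^3}+\frac{\frac13-\omega}{e^2}+\frac{\frac43-2\zeta_2-2\omega}e+\frac{29}6+6\zeta_3+\omega(16\zeta_2-1).
\end{equation}

The squares of $\chi-g/e$ and of $\hat a*p$ have the same pole part,
$$\Pi=\frac1{\alpha e^3}\Big(\frac1{3m^2}-\frac1m+1\Big)=\frac1{3e^3}-\frac1{3e^2}-\frac1{3e}+\frac73 .$$
Their finite parts are
\begin{gather*}
\FP\frac{v\,dv}{(1-v)^2}\Big[\frac{2+L}v+\omega(2-L)\Big]^2=-4(1+\omega)(1+\zeta_2),\\
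\FP\frac{dv}v(2+\Lambda)^2=8\zeta_2+4\zeta_3 .
\end{gather*}
Restoring the subtractions adds $2\varphi_3/e-b_2/e^2$ to the first and $2X/e-P/e^2$ to the second. Hence
\begin{gather}
I=\frac1{3e^3}+\frac{\frac23-\omega}{e^2}+\frac{\frac23-6\zeta_2-5\omega}e-\frac23-12\zeta_2-8\zeta_3-\omega(17+16\zeta_2),\\
[a,a,p,p]=\frac1{3e^3}+\frac5{3e^2}+\frac{\frac{17}3+6\zeta_2}e+\frac{49}3+30\zeta_2+14\zeta_3 .\nonumber
\end{gather}

The first two terms of $\mathcal N$ add up to four times
$$\big\langle(S+\delta/e^2)(\hat a_+*a_-)\big\rangle+\frac{T_0}e-\frac{3P}{e^2}+\frac1{e^3}.$$
In the first term, the pole part and the contact term cancel up to $O(e)$. The finite part is $2\,\FP(1+L-\ell)(1-\ell)\,dv/v=4\zeta_2+2\zeta_3$. Therefore
\begin{align}
\mathcal N={}&\frac{12}{e^3}+\frac{52}{e^2}+\frac{156+(184+64\omega)\zeta_2}e\nonumber\\
&+412+(872+320\omega)\zeta_2+(456+224\omega)\zeta_3 .
\end{align}

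For $U$, the function $\hat\Sigma=\Sigma-6pg/e$ is finite. At short distance it is $[(Q+\frac4{em})\xi^{3e}-\frac6e\xi^{2e}]/\xi^2$, and at $e=0$ the table gives
$$\frac{v\hat\Sigma}{(1-v)^3}=\frac{10+6L-(10+4\omega)\ell}v+10\omega-(4+10\omega)\ell-4(1+\omega)\frac{vL}{1-v}.$$
The pole part of $\langle h\hat\Sigma\rangle$ is
$$-\frac2{e^3}+\frac{3\omega-\frac13}{e^2}+\frac{\frac73+6\zeta_2+\omega}e+\frac{19}3-4\zeta_2+2\zeta_3-9\omega ,$$
and its finite part is $-16\omega-(36+28\omega)\zeta_2-(24+12\omega)\zeta_3$. Adding $6\varphi_3/e$ gives
\begin{align}
U={}&\frac1{e^3}+\frac{\frac83-3\omega}{e^2}+\frac{\frac{16}3-18\zeta_2-17\omega}e\nonumber\\
&+\frac{28}3-67\omega-64(1+\omega)\zeta_2-(46+12\omega)\zeta_3 .
\end{align}

There remains the tetrahedron $g_{12}^2\,g_{34}^2\,g_{13}g_{14}g_{23}g_{24}$. With the vertices $1$ and $2$ integrated over the doubled space, define
$$k(x,y;x',y')=\int_{1,2}D_{1x}D_{1y}D_{12}^2D_{2x'}D_{2y'},$$
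and put $k_1=k(3,4;3,\bar4)$, $k_2=k(3,4;\bar3,\bar4)$ and $k_3=k(3,\bar4;\bar3,4)$. Also let $k_p=\int_{1,2}p_{12}\,g_{13}g_{14}g_{23}g_{24}$, integrated over $H^d$. These are functions of $\xi_{34}$.

Of the 32 classes, one is untwisted and eight have a single image line, so 23 are reduced. They are distributed as follows.
\begin{itemize}
\item Three have both double lines untwisted. Two of these equal $\langle a_+k_2+a_-k_3\rangle$ and the third equals $\langle a_-k_2+a_+k_3\rangle$.
\item Twelve have one double line twisted. Eight of these equal $2\langle pk_1\rangle$ and four equal $\omega\langle p(k_2+k_3)\rangle$.
\item Eight have both double lines twisted. Their sum is $4\langle pk_p\rangle$.
\end{itemize}
Thus $\mathcal K=\mathcal K_0+16\langle pk_1\rangle+4\langle pk_p\rangle$, where
$$\mathcal K_0=\big\langle(2a_++a_-+4\omega p)k_2+(a_++2a_-+4\omega p)k_3\big\rangle .$$

As $\xi\to0$, each internal vertex either stays at a finite distance or approaches the pair $3,4$ or its image. By (\ref{four}) these regions give
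$$k_1\simeq\frac{\xi^{3e-1}}{2e^2m(1-3e)},\quad k_2\simeq T_0-\frac{4P\xi^e}e+\frac{\xi^{2e}}{e^2},\quad k_3\simeq2X-\frac{\xi^{2e}}{e^2m(1+e)} .$$
Removing the subdivergences leaves the finite functions
$$\hat k_{2,3}=k_{2,3}-\frac2e\,p*p,\qquad \hat k_1=k_1-\frac1e\,a*p+\frac{\alpha}{2e^2}\,p .$$

At $e=0$ the vertex $1$ is integrated by (\ref{star}). For $\hat k_2$ and $\hat k_3$ the result is
$$\hat k_2=2(1-v)^2\big[(2-L+\ell)H+J\big],\qquad \hat k_3=2(1-v)^2\big[(2+\ell)H+J\big],$$
where, by (\ref{ker1}),
$$J=\frac{(p\Lambda)*p}{(1-v)^2}=\frac{\ell^2-L\ell-\Li(v)}v+\frac{2\zeta_2-2\Li(v)-\frac12L^2}{1-v}.$$
As $v\to0$ these become $2+4\zeta_2-4L+L^2$ and $2+4\zeta_2-2L-L^2$. Both agree with the short-distance forms, which were obtained independently. The integrals $\FP v^k(\cdot)\,dv$ now required are
$$\begin{array}{c|cccc}
k&H&H\ell&HL&J\\ \hline
-1&1+\zeta_2&-2\zeta_2-2\zeta_3&1-\zeta_2-2\zeta_3&2\zeta_2-1+\zeta_3\\
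0&2\zeta_2&-3\zeta_3&-3\zeta_3&3\zeta_3\\
1&\zeta_2&-\zeta_2-\zeta_3&\zeta_2-2\zeta_3&3\zeta_3
\end{array}$$
With $\hat k_{2,3}$ in place of $k_{2,3}$, the finite part of $\mathcal K_0$ is
\begin{multline*}
\FP dv\Big[\Big(\frac3v+8\omega+3v\Big)(4H+2J+2H\ell)-2\Big(\frac2v+4\omega+v\Big)HL\Big]\\
=2+(20+64\omega)\zeta_2+(18+24\omega)\zeta_3 .
\end{multline*}
Its pole part comes from $a_+(2\hat k_2+\hat k_3)$ and equals
$$\frac1{3e^3}+\frac5{e^2}+\frac{17+20\zeta_2}e+\frac{109}3+88\zeta_2+44\zeta_3 .$$
Restoring the subtraction adds $(6X+16\omega Y)/e$, so that
$$\mathcal K_0=\frac{10}{3e^3}+\frac{14}{e^2}+\frac{38+(44+32\omega)\zeta_2}e+\frac{250}3+(180+160\omega)\zeta_2+(98+88\omega)\zeta_3 .$$

For $\hat k_1$, use (\ref{star}) and average over $4\leftrightarrow\bar4$. Put $a'=a_+\ln\xi+a_-\ln(1+\xi)$. Up to a constant multiple of $p$,
$$\hat k_1=(2-\tfrac12\Lambda)\,\hat a*p+\tfrac12\,\hat a*(p\Lambda)+a'*p .$$
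The table shows that $\hat a*\hat a=2(a+a')$ at separated points. Associativity of $\hat a*\hat a*p$ then gives $\hat a*(p\Lambda)=2a'*p$, and (\ref{ker1}) gives $a'*p=p\,(\frac12L^2-L\ell+\ell^2+\Lambda)$, both up to multiples of $p$. The short-distance form fixes the overall constant:
$$\hat k_1=p\,\big(\tfrac{11}2+3\Lambda+\tfrac12L^2\big).$$
The finite part of $\langle p\hat k_1\rangle$ is $6\zeta_2$. Adding the pole part and the subtractions,
\begin{align*}
\langle pk_1\rangle&=\frac1{\alpha e^3}\Big[\frac1{6m(1-3e)}-\frac1{2m}+\frac\alpha2\Big]+6\zeta_2+\frac Xe-\frac{\alpha P}{2e^2}\\
&=\frac1{6e^3}+\frac1{e^2}+\frac{\frac{25}6+3\zeta_2}e+15+18\zeta_2+5\zeta_3 .
\end{align*}

The function $k_p$ has no subdivergence. At short distance it is the Fourier transform of the massless two-loop master integral, whose value is $[e\Phi(2\alpha)]^2m\,(6\zeta_3+9\zeta_4e+\dots)$ \cite{CKT}. Thus $k_p\simeq(6\zeta_3+9\zeta_4e)\,\xi^{3e-1}/m$, and the pole part of $\langle pk_p\rangle$ is $2\zeta_3/e+6\zeta_3+3\zeta_4$.

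For its finite part, place the vertex $3$ at the centre and expand the three lines not attached to it in Gegenbauer polynomials. With $y_i=v_i^j$ and $w_i=(1+\omega v_i)/(1-v_i)$, one obtains
$$\sum_{j\ge1}\frac1{j^4}\int dy_1dy_2dy_4\;w_1w_2\Big(\frac1{\max(y_1,y_2)}-1\Big)\prod_{i=1,2}\Big(\frac1{\max(y_i,y_4)}+\omega\Big),$$
with the short-distance cut-off on $v_4$. Restrict to $y_1<y_2$ and double the result. Moving the cut-off from $v_4$ to $v_2$ adds the moment of $\ln(y_4/y_2)$ in the leading homogeneous integrand,
$$2\zeta_4\Big[\int_0^1(1-\ln x)\ln x\,dx+\int_1^\infty\frac{\ln x}{x^2}\,dx\Big]=-4\zeta_4 .$$
The $y_4$ integral is then $(1/y_2+\omega)\big(2+\ln(y_2/y_1)\big)-2\omega\ln y_2$. For $\omega=-1$ we have $w_i=1$, and the remaining integrals give $-12\zeta_4$.

For $\omega=1$, put $\tau=L_2-L_1$, $\tau'=-L_1-L_2$ and $\vartheta(x)=\sum_jj^{-2}(2+jx)\exp(-jx)$. The remaining integrals are
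$$\int_{0<\tau<\tau'}w_1w_2\,[\vartheta(\tau)-\vartheta(\tau')]\,d\tau d\tau'+4\int_{v_1<v_2}L_2\,\ell_1\,d\Lambda_1d\Lambda_2 ,$$
where $w_1w_2=(\cosh\frac{\tau'}2+\cosh\frac\tau2)/(\cosh\frac{\tau'}2-\cosh\frac\tau2)$. Let $\rho(x)$ be the finite part of the integral of $w_1w_2$ over $\tau<x<\tau'$. Elementary integration gives $\rho(0^+)=2\pi^2$ and $\rho'(x)=x-2x\coth\frac x2$. The first term is therefore
$$\vartheta(0)\rho(0^+)+\int_0^\infty\vartheta\rho'\,dx=60\zeta_4-12\zeta_4=48\zeta_4 .$$
The second term is
$$-4\int_0^1\Big(\frac1v+\frac2{1-v}\Big)\,\ell\,\Big(\frac12L^2+2\Li(1-v)\Big)dv=28\zeta_4 .$$
The two cases combine into $\langle pk_p\rangle=2\zeta_3/e+6\zeta_3+(31+44\omega)\zeta_4$, and so
\begin{align}
\mathcal K={}&\frac6{e^3}+\frac{30}{e^2}+\frac{\frac{314}3+(92+32\omega)\zeta_2+8\zeta_3}e\nonumber\\
&+\frac{970}3+(468+160\omega)\zeta_2+(202+88\omega)\zeta_3+(124+176\omega)\zeta_4 .
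\end{align}\\

{\bf VI. The Effective Action at the Fixed Point}\\

In minimal subtraction
$$u_0=u+\frac{\beta_1}eu^2+\Big(\frac{\beta_1^2}{e^2}+\frac{\beta_2}{2e}\Big)u^3+\Big(\frac{\beta_1^3}{e^3}+\frac{7\beta_1\beta_2}{6e^2}+\frac{\beta_3}{3e}\Big)u^4+\dots,$$
and the fixed point is the solution of $e=\beta_1u+\beta_2u^2+\beta_3u^3+\beta_4u^4+\dots$ The known flat-space coefficients \cite{KSF}, whose coupling is $6u$, are
\begin{align*}
\beta_1&=n+6,\qquad \beta_2=-6(3n+8),\\
\beta_3&=\tfrac12(33n^2+790n+1248)+48\zeta_3(5n+12),\\
\beta_4&=\tfrac16(5n^3-6350n^2-55116n-61056)-16\zeta_3(63n^2+512n+1056)\\
&\quad+48\zeta_4(n+6)(5n+12)-320\zeta_5(2n^2+47n+84),\\
\gamma&=nu^2-\tfrac12n(n+6)u^3+\tfrac54n(60+22n-n^2)u^4 .
\end{align*}
When the integrals of Sections III to V are inserted in (\ref{A}), all poles cancel through $u^4$, identically in $n$ and $\omega$.

Let $A_{k,j}$ be the coefficient of $e^j$ in $A_k$. Eliminating $e$ by the fixed-point condition gives $\mathcal F=Nn(\frac14u+q_2u^2+q_3u^3+q_4u^4)$, with
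$$q_2=A_{2,0},\quad q_3=A_{3,0}+3\beta_1A_{2,1},\quad q_4=A_{4,0}+4\beta_1A_{3,1}+6\beta_1^2A_{2,2}+2\beta_2A_{2,1}.$$
Expanding (\ref{ring}) in $\gamma$ and using (\ref{split}), we arrive at the main result:
\begin{align}
\tilde s=\tilde s_{\rm free}+\frac{N\,\Gamma(\frac d2-1)\Gamma(\frac d2)}{2\Gamma(d)}\Big[&(N+2)\Big(\frac u4+q_2u^2+q_3u^3+q_4u^4\Big)\nonumber\\
&-\frac{\omega d}4\Big(\gamma-\frac34\gamma^2\Big)\Big]+O(\epsilon^5),\label{main}
\end{align}
where $u$ and $\gamma$ take their fixed-point values and
\begin{align}
q_2={}&-\tfrac32+\tfrac14\omega n,\nonumber\\
q_3={}&23+\tfrac{89}{24}n+\tfrac1{12}n^2+\zeta_2\big(10-\tfrac43n+\tfrac16n^2\big)+\omega\big[-\tfrac92n+\tfrac1{12}n^2+\zeta_2\big(16+\tfrac83n\big)\big],\nonumber\\
q_4={}&-386-\tfrac{502}3n-\tfrac56n^2+\tfrac1{12}n^3+\zeta_2\big(-252+80n+\tfrac{25}3n^2\big)\nonumber\\
&+\zeta_3\big(-192+9n-\tfrac{29}3n^2+\tfrac1{12}n^3\big)-62\zeta_4(5n+12)\label{q}\\
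&+\omega\big[81n+\tfrac{35}4n^2+\tfrac1{12}n^3+\zeta_2\big(-288-10n^2+\tfrac14n^3\big)\nonumber\\
&\qquad+\zeta_3\big(-96+52n+\tfrac{16}3n^2\big)-88\zeta_4(5n+12)\big].\nonumber
\end{align}
For a single field, $\tilde s-\tilde s_{\rm free}$ is
\begin{align*}
&0.003472\,\epsilon+0.005851\,\epsilon^2+0.003061\,\epsilon^3+0.004828\,\epsilon^4&&\text{(Dirichlet)},\\
&0.003472\,\epsilon+0.005466\,\epsilon^2+0.005124\,\epsilon^3-0.000204\,\epsilon^4&&\text{(Neumann)}.
\end{align*}

Two tests of the finite parts are available. First, the interactions change $F_{S^d}$ by $-Nn\epsilon^2/[288(n+6)^2]$ at lowest order \cite{FGKT}. With this, (\ref{main}) gives the interacting part of the Dirichlet free energy as
$$\frac{N(N+2)}{96(N+8)}\,\epsilon+\frac{5N(N+2)(N^2+29N+132)}{576(N+8)^3}\,\epsilon^2+\dots,$$
in agreement with \cite{GK} and with equation (3.11) of \cite{GS}.

The second test reaches five loops. At large $N$ the saddle point has $\Delta=d-2$ for the ordinary and $\Delta=d-3$ for the special transition \cite{MO2,GK}. The term of order $N^0$ in $F_{H^d}$ is half the logarithm of the determinant of the kernel $g_\Delta^2$. For the ordinary transition, the spectral function of this kernel has zeros at the boundary dimensions $d+2j$ and poles at $2d-4+2j$, with $j\ge0$. For the special transition there is one more zero, at $2$, and one more pole, at $2d-6$. The sum of the corresponding one-loop determinants telescopes, and gives
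$$\frac{F^{(0)}_{H^d}}{\kappa{\rm Vol}(H^d)}=-\frac{\Gamma(-\alpha)}{2d\,\Gamma(\alpha)}\int_0^{2e}\frac{\Gamma(d-x)}{\Gamma(-x)}\,dx+\frac{1+\omega}2\int_{2-4e}^2\big(\Delta-\alpha-\tfrac12\big)\,t(\Delta)\,d\Delta .$$
On the sphere the corresponding term is \cite{FGKT}
$$F^{(0)}_{S^d}=-\frac1{\Gamma(d+1)\sin\pi e}\int_0^ex\sin\pi x\;\Gamma(\tfrac d2+x)\Gamma(\tfrac d2-x)\,dx .$$
Subtract half of this, and subtract the ring using $N\gamma=e^2-\frac12e^3-\frac54e^4$. The resulting prediction for the order $N^0$ part of $\mathcal F$ is
\begin{align*}
&-\tfrac32e+6e^2-\big(\tfrac{59}{12}+7\zeta_2\big)e^3-\big(\tfrac{37}{24}-\tfrac{100}3\zeta_2+17\zeta_3\big)e^4\\
&+(1+\omega)\big[-3e^2+\big(3+\tfrac83\zeta_2\big)e^3+\big(3-16\zeta_2+\tfrac{16}3\zeta_3\big)e^4\big].
\end{align*}
Expanding (\ref{q}) with $nu=e+(-6e+18e^2-\frac{33}2e^3-\frac56e^4)/n+\dots$ reproduces every term. This calculation does not use the reduction of Section II, and so tests it as well. The integrals $I$, $\mathcal K$ and $P'$ are subleading at large $N$. Their poles are tested by the cancellation above, while their finite parts rest on the direct evaluation.\\

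{\bf VII. The Divergence on a Cap of Arbitrary Angle}\\

We return finally to the setting of \cite{T}, with $\omega=-1$ and the coupling away from the fixed point. A cap of opening angle $\theta$ on the unit sphere has metric $\Omega^2$ times that of $H^d$, where
$$\Omega=\frac{\sin\theta}{\sigma+c},\qquad \sigma=\cosh r,\qquad c=\cos\theta .$$
Its bare graphs are those of $H^d$, with all classes included and a factor $\Omega^\epsilon$ at each vertex. In the two-vertex graphs write
$$\Omega^\epsilon\Omega'^\epsilon=\tfrac12(\Omega^{2\epsilon}+\Omega'^{2\epsilon})-\tfrac12(\Omega^\epsilon-\Omega'^\epsilon)^2 .$$
The last term carries a factor $\epsilon^2$. It meets at most one pole from coincident points and one from the boundary, so it is finite. Up to finite terms, the interacting part of $F$ through three loops is therefore
$$\tfrac14Nn\big[u_0\langle\Omega^\epsilon\rangle-u_0^2\big(\langle g^4\rangle+nb_2\big)\langle\Omega^{2\epsilon}\rangle\big],$$
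where $\langle g^4\rangle+nb_2=(n+6)/e+O(1)$.

The measure is $d\mu=(\sigma^2-1)^\alpha d\sigma/(2^{2\alpha+1}\alpha)$. At large $\sigma$, the coefficient of $\sigma^{-1-(k+1)\epsilon}$ in $(\sigma^2-1)^\alpha(\sigma+c)^{-k\epsilon}$ is $k\epsilon(c-\frac13c^3)+O(\epsilon^2)$. Hence
$$\langle\Omega^{k\epsilon}\rangle=\frac1{12}+\frac{k}{8(k+1)}\Big(c-\frac{c^3}3\Big)+O(\epsilon).$$
After renormalisation of the coupling, the term of order $u$ is finite. The pole of order $u^2$ is $-Nn(n+6)u^2(3c-c^3)/(288\epsilon)$. Since $R=12$, $K=3\cot\theta$ and the boundary has area $2\pi^2\sin^3\theta$, this is
\begin{equation}
-\frac{N(N+2)(N+8)\,u^2}{288\pi^2\,\epsilon}\oint_{\partial C}\Big(\frac{RK}{24}+\frac{K^3}{27}\Big).
\end{equation}
A surface counterterm of the $RK$ type is thus required at three loops, as proposed in \cite{T}, and it is accompanied by $K^3$. The volume poles in $RK^2$ and $R^2$ reported there do not occur. The divergence is local and vanishes on the hemisphere, where the boundary leaves only the finite contribution (\ref{main}) at the fixed point.

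\end{document}
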